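\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of Two Generalisations\\[2mm] of Leighton's Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Shepherd extended Leighton's theorem on common finite covers to graphs of objects, and he and Gardam--Woodhouse independently obtained a symmetry-restricted version. We give a short proof of both results, in the strong form that combines them. The earlier proofs assemble a cover from local pieces, whose multiplicities are balanced by means of a groupoid or a Haar measure. We use a whole fundamental domain as the only piece, and then no multiplicities are needed. The conjugating automorphism is given by a formula, and the only counting is that two maps between the same finite sets, each with fibres of constant size, differ by a permutation.
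\end{abstract}

\tableofcontents

\section{Introduction}

\begin{letterthm}(Leighton's Theorem)\label{thm:A}\\
If two finite connected graphs have isomorphic universal covers, then some finite graph covers them both.
\end{letterthm}

Leighton \cite{Leighton} proved this after Angluin and Gardiner \cite{AG} had settled the regular case. Other proofs are due to Bass and Kulkarni \cite{BK}, Woodhouse \cite{Woodhouse} and Shepherd \cite{Shepherd}; see \cite{Neumann,Touikan} for comparisons. In terms of the common universal cover $T$, the theorem concerns two \emph{free uniform lattices}, that is, subgroups $\Gamma_1,\Gamma_2\leqslant\Aut(T)$ that act freely and cocompactly. It provides $g\in\Aut(T)$ such that $\Gamma_1^g:=g\Gamma_1g^{-1}$ and $\Gamma_2$ are \emph{commensurable}, meaning that their intersection has finite index in each. Neumann \cite{Neumann} asked whether one can also control the local behaviour of $g$.

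\begin{defn}
For $H\leqslant\Aut(T)$ and $R\in\mathbb N$, the \emph{$R$-symmetry-restricted closure} $\mathscr S_R(H)$ consists of the automorphisms of $T$ that coincide with some element of $H$ on each ball $B_R(v)$, $v\in V(T)$.
\end{defn}

The next two theorems are the main results of \cite{Shepherd}. The first answers Neumann's question, and was found independently by Gardam and Woodhouse \cite[Appendix]{Shepherd}. The second concerns graphs whose vertices and edges carry objects of a category, and its terms are defined in Section \ref{sec:objects}.

\begin{letterthm}(Symmetry-restricted Leighton's Theorem)\label{thm:B}\\
Let $T$ be a tree and $R\in\mathbb N$. If $H\leqslant\Aut(T)$ contains free uniform lattices $\Gamma_1$ and $\Gamma_2$, then $\Gamma_1^g$ and $\Gamma_2$ are commensurable for some $g\in\mathscr S_R(H)$.
\end{letterthm}

\begin{letterthm}(Graph of Objects Leighton's Theorem)\label{thm:C}\\
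Let $X$ be a tree of objects such that $\Aut(X)$ has finite edge isotropy groups. Then any two finite graphs of objects covered by $X$ have a common finite cover.
\end{letterthm}

Both follow from a stronger statement \cite[Theorems 4.11 and 4.12]{Shepherd}, and this is what we reprove, as Theorems \ref{thm:main} and \ref{thm:covers}. Apart from elementary covering theory, the only result we quote is the usual free basis for a group acting freely on a tree.

The two proofs in \cite{Shepherd} follow a common plan. One lists the ways of identifying a small neighbourhood in one finite graph with a small neighbourhood in the other. One then decides how many copies of each such piece to take, so that the numbers balance across every edge. Shepherd gets these multiplicities from a finite groupoid of star maps and its action on edge data, while Gardam and Woodhouse solve the gluing equations with a bi-invariant Haar measure. Finally one assembles the cover, lifts to $T$ to find $g$, and checks that $g$ is symmetry-restricted. The different plan of Bass and Kulkarni, which conjugates both lattices into a third, is not available under symmetry restriction \cite{Overlattices}.

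Our observation is that there is nothing to balance if the two sides of a gluing belong to the same piece. Here is the idea for ordinary graphs $G_1$ and $G_2$. Cut $G_1$ at the midpoint of each edge outside a spanning tree. The result lifts to a finite tree $P\subset T$, whose loose ends come in pairs. Let $\Omega$ be the finite set of maps $P\to G_2$ that extend to coverings $T\to G_2$, and take exactly one copy of $P$ for each. Given a pair of loose ends, recording where each is sent defines two maps from $\Omega$ onto the same set of edges of $G_2$. By homogeneity each map has fibres of constant size. The two sizes are equal \emph{because the maps have the same domain and the same image}, so the loose ends can be matched up.

In the proof we run this argument on a coset space $H/K$. The matchings become an action of $\Gamma_1$ that commutes with $\Gamma_2$, and $g$ is read off from this action by formula \eqref{eq:eta}. It is made out of elements of $H$, so it is symmetry-restricted by construction, and the finite cover is just a quotient of the tree.

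Several ingredients have precedents. The closest is Bowen's proof that a free subgroup of a locally compact group can be perturbed so as to lie virtually in a given uniform lattice \cite{Bowen}. He too makes a free group act on a finite set, one generator at a time, and passes to a point stabiliser; his finite set comes from weight equations, solved with Haar measure. Defining a conjugator piecewise on the translates of a fundamental domain is the method of the short proof of Bass's Conjugacy Theorem (see \cite{Bass} and \cite[Section 4]{Neumann}). The use of homogeneity to get fibres of constant size appears in \cite{Woodhouse,Shepherd}, and Section \ref{sec:sym} is a shortened form of Shepherd's deduction of Theorem \ref{thm:B}. What we add is the removal of the multiplicities, by applying Lemma \ref{lem:match} to a single coset space.

\section{Graphs and group actions}

\begin{defn}(Graphs and covers)\\
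A \emph{graph} $G$ has a vertex set $V(G)$, an edge set $E(G)$ with a fixed-point-free involution $e\mapsto\bar e$, and an initial vertex map $\partial_0:E(G)\to V(G)$. We put $\partial_1e:=\partial_0\bar e$. A \emph{cell} is a vertex or an edge, and the \emph{star} of a vertex $v$ is $\partial_0^{-1}(v)$. A \emph{morphism} sends vertices to vertices and edges to edges, respecting $\partial_0$ and the involution. It is a \emph{covering} if it is surjective and maps stars bijectively to stars. An action on a graph is \emph{free} if no non-trivial element fixes a vertex or inverts an edge, and \emph{cocompact} if it has finitely many orbits of cells.
\end{defn}

A tree with a free cocompact action covers a finite graph, so it is locally finite. In the following standard fact, $D$ is a lift of a spanning tree of the quotient graph, and the $e_i$ are lifts of the remaining edges.

\begin{prop}\label{prop:basis}\textup{\cite[I.3.1 and I.3.3, Theorem $4'$]{Serre}}\\
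Let $\Gamma$ act freely and cocompactly on a tree $T$. Then there are a finite subtree $D$ containing exactly one vertex of each orbit, a free basis $a_1,\dots,a_r$ of $\Gamma$, and edges $e_i$ from $D$ to $a_iD$, such that every edge joining two different translates of $D$ has the form $\gamma e_i$ or $\gamma\bar e_i$ with $\gamma\in\Gamma$.
\end{prop}

The next lemma takes the place of the gluing equations.

\begin{lem}(Matching Lemma)\label{lem:match}\\
Let a group $H$ act transitively on non-empty sets $Y$ and $Z$, and let $\alpha,\beta:Y\to Z$ be $H$-equivariant. Suppose that $\Lambda\leqslant H$ acts freely on $Z$ and has finitely many orbits on $Y$. Then $\alpha=\beta\sigma$ for some $\Lambda$-equivariant permutation $\sigma$ of $Y$.
\end{lem}
\begin{proof}
Let $Z_0\subset Z$ contain exactly one point of each $\Lambda$-orbit. As $\Lambda$ acts freely on $Z$, every point of $Y$ is uniquely of the form $\lambda y$ with $\lambda\in\Lambda$ and $y\in\alpha^{-1}(Z_0)$. Hence $\alpha^{-1}(Z_0)$ has $|\Lambda\backslash Y|$ elements. Since $H$ permutes the fibres of $\alpha$ transitively, $Z_0$ is finite and each fibre has $|\Lambda\backslash Y|/|Z_0|$ elements. All of this applies equally to $\beta$. So we may choose a bijection $\sigma:\alpha^{-1}(z)\to\beta^{-1}(z)$ for each $z\in Z_0$, and extend by $\sigma(\lambda y):=\lambda\sigma(y)$.
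\end{proof}

\section{Graph of objects version}\label{sec:objects}

We first recall the definitions from \cite[Section 4]{Shepherd}. Fix a category $\mathcal C$ and subcategories $\mathcal M_1\subset\mathcal M_2$ containing all its objects, with $\mathcal M_1$ a groupoid. Ordinary graphs are the case where $\mathcal C$ has a single morphism.

\begin{defn}(Graphs of objects and their coverings)\\
A \emph{graph of objects} $X$ consists of a graph $G_X$, an object $X_c$ for each cell $c$, with $X_{\bar e}=X_e$, and an $\mathcal M_2$-morphism $\phi^e:X_e\to X_{\partial_0e}$ for each edge $e$. It is \emph{finite}, or a \emph{tree of objects}, if $G_X$ is finite, or a tree.

A \emph{morphism} $f:X\to X'$ consists of a graph morphism $\hat f:G_X\to G_{X'}$ and an $\mathcal M_1$-morphism $f_c:X_c\to X'_{\hat f(c)}$ for each cell $c$, such that every edge $e$ satisfies
\begin{equation}\label{eq:morphism}
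f_{\bar e}=f_e\qquad\text{and}\qquad f_{\partial_0e}\,\phi^e=\phi^{\hat f(e)}f_e.
\end{equation}
It is a \emph{covering} if $\hat f$ is one, and an \emph{automorphism} if $X'=X$ and $\hat f$ is bijective. The automorphisms form a group $\Aut(X)$, which acts on $G_X$ by $hc:=\hat h(c)$.
\end{defn}

\begin{defn}(Symmetry-restricted closure)\\
Automorphisms $g$ and $h$ \emph{agree at} a cell $c$ if $gc=hc$ and $g_c=h_c$. In that case, for any automorphism $f$, the products $fg$ and $fh$ agree at $c$, while $gf^{-1}$ and $hf^{-1}$ agree at $fc$. The \emph{symmetry-restricted closure} $\mathscr S(H)$ of $H\leqslant\Aut(X)$ consists of the automorphisms that agree at each cell with some element of $H$.
\end{defn}

\begin{defn}(Isotropy groups)\\
Let $H\leqslant\Aut(X)$, and write $H_c$ for the stabiliser of a cell $c$. For an edge $e$, the map $h\mapsto h_e$ is a homomorphism on $H_e$. Its image is the \emph{edge isotropy group} $H(e)$, and we denote its kernel by $K_e$. Thus $K_{he}=hK_eh^{-1}$ for $h\in H$, and two elements $h,h'\in H$ agree at $e$ if and only if $hK_e=h'K_e$.
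\end{defn}

We state the main result first for groups and then for covers. No finiteness is assumed of the vertex objects or their symmetries.

\begin{thm}\label{thm:main}
Let $X$ be a tree of objects with underlying tree $T$, and suppose that $H\leqslant\Aut(X)$ has finite edge isotropy groups. If $\Gamma_1,\Gamma_2\leqslant H$ act freely and cocompactly on $T$, then $\Gamma_1^g$ and $\Gamma_2$ are commensurable for some $g\in\mathscr S(H)$.
\end{thm}

The \emph{deck group} of a covering $f:X\to X'$ by a tree of objects is $\{\gamma\in\Aut(X)\mid f\gamma=f\}$. Each deck transformation $\hat\gamma$ of $\hat f$ underlies exactly one of its elements, given by $\gamma_c=f_{\hat\gamma(c)}^{-1}f_c$. So the deck group acts freely on $G_X$, with quotient $G_{X'}$.

\begin{thm}\label{thm:covers}
Let $f^i:X\to X^i$ $(i=1,2)$ be coverings of finite graphs of objects by a tree of objects. Suppose that $H\leqslant\Aut(X)$ contains both deck groups and has finite edge isotropy groups. Then there is a commutative diagram of coverings as follows, with $X^0$ finite and $g\in\mathscr S(H)$.
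\[
\begin{tikzcd}
X\ar{dd}[swap]{f^1}\ar{rr}{g}\ar{dr}&&X\ar{dl}\ar{dd}{f^2}\\
&X^0\ar{dl}{\mu^1}\ar{dr}[swap]{\mu^2}\\
X^1&&X^2
\end{tikzcd}
\]
\end{thm}

Taking $H=\Aut(X)$ gives Theorem \ref{thm:C}, and in particular Theorem \ref{thm:A}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:basis} to $\Gamma_1$ to obtain $D$, $a_1,\dots,a_r$ and $e_1,\dots,e_r$. If $r=0$ then $T$, $\Gamma_1$ and $\Gamma_2$ are finite and we can take $g=1$, so assume that $r\geq1$. In the first two steps we make $\Gamma_2$ and $\Gamma_1$ act on opposite sides of one set. In the third we define $g$, and in the fourth we check commensurability.

\begin{enumerate}[Step 1:]
\item Define
\[
K:=\bigcap_{i=1}^r\bigl(K_{e_i}\cap K_{a_i^{-1}e_i}\bigr),\qquad Y:=H/K,
\]
and let $o\in Y$ be the trivial coset. Every conjugate of $K$ or of $K_{e_i}$ fixes an edge of $T$, so $\Gamma_2$ acts freely on $Y$ and on each $H/K_{e_i}$.

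\underline{Claim:} $\Gamma_2$ has finitely many orbits on $Y$.

\underline{Proof:} Fix a vertex $v$. Each edge $e$ has a finite $H_v$-orbit, because $T$ is locally finite, and $|H_e:K_e|=|H(e)|$ is finite. So $H_v\cap K_e$ has finite index in $H_v$, and hence so does $H_v\cap K$. By cocompactness $H$ is a finite union of double cosets $\Gamma_2hH_v$. It is therefore a finite union of double cosets $\Gamma_2hK$.\hfill$\blacksquare$

As $\Gamma_2$ acts freely on $Y$, we can choose a representative $s(y)\in H$ of each coset $y\in Y$ so that $s(o)=1$ and $s(\lambda y)=\lambda s(y)$ for all $\lambda\in\Gamma_2$.

\item For each $i$, the group $K$ lies in both $K_{e_i}$ and $a_i^{-1}K_{e_i}a_i$. So there are well-defined $H$-equivariant maps $\alpha_i,\beta_i:Y\to H/K_{e_i}$ given by
\[
\alpha_i(hK):=hK_{e_i},\qquad\beta_i(hK):=ha_i^{-1}K_{e_i}.
\]
Lemma \ref{lem:match} provides a $\Gamma_2$-equivariant permutation $\sigma_i$ of $Y$ with $\alpha_i=\beta_i\sigma_i$. Since the $a_i$ are a free basis, the rule $y\cdot a_i:=\sigma_i(y)$ defines a right action of $\Gamma_1$ on $Y$, which commutes with the left action of $\Gamma_2$. The equation $\alpha_i(y)=\beta_i(y\cdot a_i)$ says that, for all $y\in Y$,
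\begin{equation}\label{eq:agree}
s(y)\quad\text{and}\quad s(y\cdot a_i)\,a_i^{-1}\quad\text{agree at }e_i.
\end{equation}

\item Let $P$ consist of the vertices of $D$ and all edges with an endpoint in $D$. Call the sets $\gamma P$, for $\gamma\in\Gamma_1$, \emph{tiles}. We define $g$ by requiring it to agree, at every cell of $\gamma P$, with
\begin{equation}\label{eq:eta}
\eta(\gamma):=s(o\cdot\gamma)\,\gamma^{-1}\in H.
\end{equation}
Every cell lies in exactly one tile, except that $\gamma e_i$ and $\gamma\bar e_i$ lie in the two tiles $\gamma P$ and $\gamma a_iP$. Putting $y=o\cdot\gamma$ in \eqref{eq:agree} and multiplying on the right by $\gamma^{-1}$ shows that $\eta(\gamma)$ and $\eta(\gamma a_i)$ agree at $\gamma e_i$, and hence at $\gamma\bar e_i$. So the definition is consistent.

A vertex, the edges of its star and their inverses all lie in one tile, on which $g$ agrees with an automorphism. Hence $g$ is a morphism and $\hat g$ is bijective on stars. As $T$ is a tree, $\hat g$ is bijective. Thus $g\in\Aut(X)$, and $g\in\mathscr S(H)$ by construction.

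\item The two actions commute, so $\Gamma_1$ acts on the finite set $\Gamma_2\backslash Y$. The stabiliser $\Gamma$ of the point $\Gamma_2o$ has finite index in $\Gamma_1$. Let $\delta\in\Gamma$, and write $o\cdot\delta=\lambda o$ with $\lambda\in\Gamma_2$. For every $\gamma\in\Gamma_1$ we have
\[
\eta(\delta\gamma)\,\delta=s(\lambda o\cdot\gamma)\,\gamma^{-1}=\lambda\,\eta(\gamma).
\]
On the tile $\gamma P$, the left side agrees with $g\delta$ and the right side agrees with $\lambda g$. Therefore $g\delta=\lambda g$, and we conclude that $\Gamma^g\leqslant\Gamma_2$. Finally, $\Gamma^g$ has finitely many orbits on $V(T)$ and $\Gamma_2$ acts freely, so $\Gamma^g$ has finite index in $\Gamma_2$.\qedhere
\end{enumerate}
\end{proof}

The statement for covers follows by taking a quotient.

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Apply Theorem \ref{thm:main} to the deck groups $\Gamma_1$ and $\Gamma_2$. Then $\Gamma:=\Gamma_1\cap g^{-1}\Gamma_2g$ acts freely and cocompactly on $T=G_X$. Let $X^0$ have underlying graph $\Gamma\backslash T$, and let $\hat\nu:T\to\Gamma\backslash T$ be the projection. Choose a lift $\tilde c$ of each cell $c$, compatibly with edge inversion. For a cell $b$ of $T$ put $\nu_b:=\gamma_b$, where $\gamma$ is the unique element of $\Gamma$ taking $b$ to a chosen lift. Give $X^0$ the objects $X^0_c:=X_{\tilde c}$ and the morphisms $\phi^e:=\nu_{\partial_0\tilde e}\,\phi^{\tilde e}$. Then $\nu$ satisfies \eqref{eq:morphism} because the elements of $\Gamma$ do, so $\nu:X\to X^0$ is a covering.

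Any covering $f:X\to X'$ with $f\gamma=f$ for all $\gamma\in\Gamma$ factors as $\mu\nu$, where $\mu$ is the covering given by $\hat\mu(c):=\hat f(\tilde c)$ and $\mu_c:=f_{\tilde c}$. This applies to $f^1$ and to $f^2g$, giving $f^1=\mu^1\nu$ and $f^2g=\mu^2\nu$. The diagram commutes with $\nu$ and $\nu g^{-1}$ as the unlabelled arrows.
\end{proof}

\begin{remk}\label{remk:based}
Since $\eta(1)=1$, the automorphism $g$ agrees with the identity on $P$. By translating $D$ we can make $P$ contain any given cell, which recovers \cite[Remark 4.15]{Shepherd}.
\end{remk}

\begin{remk}
Let $V_i$ be the number of vertices of $\Gamma_i\backslash T$, let $d$ be the maximum degree in $T$, and let $L:=\max_e|H(e)|$. For $v\in V(D)$, Steps 1 and 4 give
\[
|\Gamma_1^g:\Gamma_1^g\cap\Gamma_2|\leq|\Gamma_2\backslash Y|\leq V_2\,|H_v:H_v\cap K|\leq V_2\,(d!\,L^d)^{V_1}.
\]
For the last inequality, specify an element of $H_v$ on the edges of $P$ one star at a time, working outwards from $v$; there are at most $d!\,L^d$ choices per star. This bound is exponential in $V_1$, which is the cost of using one large piece. We do not recover the subexponential estimates obtained separately in \cite[Section 6]{Shepherd}.
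\end{remk}

\section{Symmetry-restricted version}\label{sec:sym}

As in \cite[Section 5]{Shepherd}, we obtain Theorem \ref{thm:B} by using balls as vertex objects. It is enough to regard them as sets.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal C=\mathcal M_2$ be the category of finite sets, and let $\mathcal M_1$ consist of the bijections. Define a tree of objects $X$ over $T$ by
\[
X_v:=V(B_R(v)),\qquad X_e:=X_{\partial_0e}\cap X_{\partial_1e},
\]
with inclusions as the maps $\phi^e$. By restricting automorphisms of $T$ to these sets, we regard $H$ as a subgroup of $\Aut(X)$. Its edge isotropy groups are finite because the sets $X_e$ are. Theorem \ref{thm:main} gives $g\in\mathscr S(H)$ with $\Gamma_1^g$ commensurable to $\Gamma_2$. Applying the homomorphism $f\mapsto\hat f$ shows that $\Gamma_1^{\hat g}$ is commensurable to $\Gamma_2$ in $\Aut(T)$.

It remains to see that $\hat g\in\mathscr S_R(H)$. Each $g_v$ is the restriction to $X_v$ of some $h\in H$ with $hv=\hat g(v)$. In particular $g_v(v)=\hat g(v)$, and it suffices to show that $g_v(w)=\hat g(w)$ for every $w\in X_v$. By \eqref{eq:morphism}, the maps $g_u$ and $g_{u'}$ coincide on $X_u\cap X_{u'}$ whenever $u$ and $u'$ are adjacent. Every vertex $u$ on the geodesic from $v$ to $w$ has $w\in X_u$, so following this geodesic gives $g_v(w)=g_w(w)=\hat g(w)$.
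\end{proof}

\begin{remk}
By Remark \ref{remk:based}, the conjugator in Theorem \ref{thm:B} can be chosen to fix any given ball $B_R(v)$ pointwise.
\end{remk}

\end{document}
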